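\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}_J}
\DeclareMathOperator{\tp}{top}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorem*}{Theorem}

\title{Sharp entropy estimates for Tits sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
X. Nie showed that the Hilbert entropy of a simplicial hyperbolic Coxeter
orbifold tends to $0$ at infinity in its moduli space. We prove that it
decreases strictly, and we find its exact asymptotics with an explicit error
term. For an arbitrary projective reflection group with connected diagram, in
any dimension, we express the entropy up to a bounded factor in terms of the
Cartan matrix. This determines all the degenerations along which it tends to $0$.
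\end{abstract}

\maketitle
\tableofcontents

\section{Statement of the results}

Let $\Omega\subset\mathbb{P}^n$ be a properly convex open set and $d_\Omega$ its
Hilbert metric, normalized so that an ellipsoid has curvature $-1$. The
\emph{entropy} of a discrete group $\Gamma$ of projective automorphisms of
$\Omega$ is
$$
\delta=\varlimsup_{R\to\infty}\frac1R\log\#\{\gamma\in\Gamma\mid d_\Omega(x,\gamma x)\le R\},
$$
where $x\in\Omega$ is arbitrary. We study it for groups generated by reflections.

Let $J=(m_{ij})$ be a Coxeter diagram with a finite set of nodes $S$, and let $W$
be its Coxeter group. A subset $T\subset S$ is identified with the subdiagram it
induces, and $W_T$ is the corresponding subgroup. A connected $T$ is called
\emph{large} if it is neither spherical nor affine. We always assume that $J$ is
connected and large. Let $\M$ be the set of nonnegative matrices $B=(b_{ij})$
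with zero diagonal such that
$$
\begin{cases}
b_{ij}=b_{ji}=0&\text{if } m_{ij}=2,\\
b_{ij}b_{ji}=4\cos^2(\pi/m_{ij})&\text{if } 3\le m_{ij}<\infty,\\
b_{ij}b_{ji}\ge4&\text{if } m_{ij}=\infty.
\end{cases}
$$
A projective Coxeter polytope $P$ with diagram $J$ has a Cartan matrix $2I-B$ with
$B\in\M$, and every $B\in\M$ is obtained from a simplex. The interior of
$\bigcup_{w\in W}wP$ is a properly convex set $\Omega$, the \emph{Tits set}. We
shall see that the entropy of $W$ on $\Omega$ depends only on $B$, and we denote
it by $\delta(B)$.

Every element of $\M$ has the form $B^\xi=(b_{ij}e^{\xi_{ij}})$, with $B\in\M$
symmetric and $\xi$ antisymmetric.

\begin{proposition}\label{monotone}
For such $B$ and $\xi$, the function $\tau\mapsto\delta(B^{\tau\xi})$ is even. On
$[0,\infty)$ it is nonincreasing, while $\tau\,\delta(B^{\tau\xi})$ is
nondecreasing.
\end{proposition}

Suppose now that $J$ is the diagram of a compact Coxeter simplex in
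$\mathbb{H}^n$, and that it is a cycle, with nodes $\Z/(n+1)$. We call such a $J$
a \emph{circular Lann\'er diagram}. Put $c_i=2\cos(\pi/m_{i,i+1})$ and define
$B_\tau\in\M$ by
$$
b_{i+1,i}=c_ie^{\tau},\qquad b_{i,i+1}=c_ie^{-\tau}.
$$
The corresponding Tits sets $(\Omega_\tau,d_\tau)$, $\tau\in\R$, give all the
convex projective structures on $\mathbb{H}^n/W$, and $\tau=0$ is the hyperbolic
one \cite{nie}. The parameter $t$ of \cite{nie} is a constant multiple of
$e^{-\tau}$. Write $\delta_\tau=\delta(B_\tau)$. The main theorem of \cite{nie},
which answered a question of Crampon, is that $\delta_\tau\to0$ as
$|\tau|\to\infty$.

We sharpen it as follows. Let $d^{(1)}$ be the distance in the $1$-skeleton of
the tiling when every edge has length $1$. Let $h_J$ be the entropy of this
graph, and $D_J$ the length of the longest edge of the hyperbolic simplex.

\begin{theorem}\label{thm1}
Let $J$ be a circular Lann\'er diagram. Then $\delta_\tau$ is a strictly
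decreasing function of $|\tau|$, and for every $\tau\neq0$,
$$
\frac{2h_J}{(n+1)|\tau|+2D_J}\ \le\ \delta_\tau\ \le\ \frac{2h_J}{(n+1)|\tau|}.
$$
\end{theorem}

In Nie's parameter, the entropy is therefore
$$
\frac{2h_J}{(n+1)|\log t|}+O\Big(\frac1{\log^2t}\Big)
\qquad\text{as } t\to0\text{ or }+\infty.
$$
Each value in $(0,n-1)$ is taken by exactly two structures, which are dual to
each other.

The constant $h_J$ is the logarithm of the spectral radius of an explicit integer
matrix of size $n(n+1)$, given in Proposition \ref{growth}. For the
$(p,q,r)$-triangle group, $2\cosh h_J$ is the largest root of
\begin{equation}\label{cubic}
y^3-(p'q'+q'r'+r'p')\,y-2p'q'r',\qquad (p',q',r')=(p-2,q-2,r-2).
\end{equation}
For the six remaining diagrams, listed by their weights in cyclic order, a
numerical evaluation gives the following approximate values.
$$
\begin{array}{c|cccccc}
J&3,3,3,4&3,3,3,5&3,4,3,4&3,4,3,5&3,5,3,5&3,3,3,3,4\\\hline
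h_J&1.73&2.66&2.48&3.21&3.83&3.22
\end{array}
$$

Nie compares $d_\tau$ with a metric on the $1$-skeleton up to a multiplicative
constant. Theorem \ref{thm1} rests on an asymptotically exact comparison.

\begin{lemma}\label{main}
Let $J$ be a circular Lann\'er diagram and $p$ a vertex of the fundamental
simplex. For each $\tau$ there is $C_\tau$ such that, for all $w\in W$,
$$
-C_\tau\ \le\ d_\tau(p,wp)-\tfrac{n+1}{2}\,|\tau|\,d^{(1)}(p,wp)\ \le\ d_0(p,wp)+C_\tau.
$$
\end{lemma}

Our second theorem makes no assumption on the shape of the diagram or of the
polytope, on the dimension, or on compactness. Let $B\in\M$. For $T\subset S$
connected and not spherical, the principal submatrix $B_T$ has spectral radius at
least $2$. Write this radius as $2\cosh L_T$ with $L_T\ge0$, and put
$$
\Phi(B)=\max_{T\subset U}\ \min\Big\{1,\ \frac{\log(2+L_U/L_T)}{L_U}\Big\}.
$$
Here $T\subset U$ range over the connected subsets of $S$ with $T$ not spherical
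and $U$ large. We allow $T=U$, and we read $L_U/0$ as $+\infty$.

\begin{theorem}\label{thm2}
For every connected large diagram $J$ there is a constant $C$ such that
$$
C^{-1}\Phi(B)\le\delta(B)\le C\,\Phi(B)\qquad\text{for all }B\in\M.
$$
\end{theorem}

\begin{corollary}\label{criterion}
(1) Along a sequence in $\M$, the entropy tends to $0$ if and only if
$L_U\to\infty$ and $L_T\ge e^{-o(L_U)}$ for all pairs $T\subset U$ as above.

(2) There are simplicial Tits sets with diagram $J$ and arbitrarily small entropy
if and only if every induced subdiagram of $J$ which is a tree with finite
weights is spherical.
\end{corollary}

The logarithm in $\Phi$ produces a rate which does not occur in Theorem
\ref{thm1}. For instance, take three nodes joined by edges of weight $\infty$,
with $b_{12}=b_{21}=3$ and the other off-diagonal entries equal to $t$. The
entropy then has order $\log\log t/\log t$.

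Much of the work following \cite{nie} concerns surfaces. Zhang \cite{zhang} and
Nie \cite{nie2} found further sequences with entropy tending to $0$. Martone and
Zhang \cite{mz} bounded the entropy of a surface on both sides in terms of two
systoles. Their upper bound contains a logarithmic factor like ours, which is
absent from their lower bound. Theorem \ref{thm2} is an analogue for reflection
groups in all dimensions, with matching bounds. Loftin, Tamburelli and Wolf
\cite{ltw} and Reid \cite{reid} determined the asymptotic length of each closed
curve along a ray of cubic differentials, including the case of triangle groups.
For $n=2$, Lemma \ref{main} is a uniform version of this. Exact entropy
asymptotics for some families of virtually free groups are proved in \cite{ll}.
Our methods use reflections in an essential way. They do not decide whether
closed strictly convex projective manifolds of arbitrarily small entropy exist in
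every dimension.

Section \ref{pre} collects standard facts. In Section \ref{deformation} we
express distances through the Cartan matrix and prove Proposition
\ref{monotone}. The two theorems and the corollary are proved in Section
\ref{metric}, except for Lemma \ref{main}. That lemma and the computation of
$h_J$ occupy Section \ref{proof}.

\section{Preliminaries}\label{pre}

Put $N=|S|$. Let $s_i$ be the generators of $W$ and $\ell$ the word length. For
$B\in\M$, write $(a_{ij})=2I-B$. A \emph{realization} of $B$ consists of a real
vector space $V$, vectors $v_i\in V$ and forms $\alpha_i\in V^*$ with
$\alpha_i(v_j)=a_{ij}$. We require that the $\alpha_i$ span $V^*$ and that the
cone $\Delta=\{x\mid\alpha_i(x)\ge0\ \forall i\}$ have nonempty interior. The
polytope $P$ is the projectivization of $\Delta$. In the \emph{simplicial}
realization, $V=\R^S$ and the $\alpha_i$ are the coordinates.

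\begin{theorem*}[Tits, Vinberg \cite{vinberg}]
The assignment $s_i\mapsto1-v_i\otimes\alpha_i$ defines a faithful representation
of $W$. The union of the cones $w\Delta$ is convex, and each orbit in it meets
$\Delta$ exactly once. The stabilizer of $x\in\Delta$ is generated by the $s_i$
with $\alpha_i(x)=0$. The interior $\mathcal C$ of the union consists of the
points with finite stabilizer, and the tiling is locally finite in $\mathcal C$.
The form $\alpha_i$ is nonnegative on $w\Delta$ if $\ell(s_iw)>\ell(w)$, and
nonpositive otherwise.
\end{theorem*}

Conjugating $B$ by a positive diagonal matrix amounts to rescaling the pairs
$(v_i,\alpha_i)$, and does not change the representation. If $T$ is a tree with
finite weights, then $B_T$ is conjugate in this way to the symmetric matrix with
off-diagonal entries $2\cos(\pi/m_{ij})$.

Let $T$ be connected and let $r$ be the spectral radius of $B_T$. Conjugating by
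a Perron vector, we may assume that all row sums of $B_T$ equal $r$. Then
$$
r\sum_i x_i^2=\tfrac12\sum_{i,j}(b_{ij}x_i^2+b_{ji}x_j^2)
\ \ge\ \sum_{i\ne j}2\cos(\pi/m_{ij})\,|x_ix_j|.
$$
Hence $r\ge2$ if $T$ is not spherical. If $T$ is large, then $L_T$ is bounded
below by a positive constant depending only on $J$. Moreover $L_T\le L_U$ for
$T\subset U$.

Finally, let $\mathcal C$ be a cone over a properly convex open set $\Omega$, and
let $x\in\mathcal C$. Let $\|\cdot\|_x$ be the norm with unit ball
$(x-\overline{\mathcal C})\cap(\overline{\mathcal C}-x)$. A linear automorphism
$g$ of $\mathcal C$ has operator norm
$\min\{\lambda\mid\lambda x-gx\in\overline{\mathcal C}\}$. Birkhoff's expression
for the Hilbert metric thus reads
\begin{equation}\label{birkhoff}
d_\Omega(x,gx)=\tfrac12\log\big(\|g\|_x\|g^{-1}\|_x\big).
\end{equation}
Another norm changes the right-hand side by a bounded amount, so any norm can be
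used to compute the entropy.

\section{Deformation of Tits sets}\label{deformation}

From now on an element $w\in W$ comes with a reduced word $s_{i_1}\cdots s_{i_k}$,
and $w^{-1}$ with the reversed word. All estimates are uniform in this choice.
Expanding the product of reflections gives, in every realization,
\begin{equation}\label{expand}
w=1-\sum_{i,j}M_{ij}\,v_i\otimes\alpha_j,\qquad
M_{ij}=\sum(-1)^{p-1}a_{j_1j_2}\cdots a_{j_{p-1}j_p}.
\end{equation}
The last sum runs over all ways of extracting from $(i_1,\dots,i_k)$ a nonempty
subsequence $(j_1,\dots,j_p)$ with $j_1=i$ and $j_p=j$. Set
$$
F_B(w)=1+\sum_{i,j}M_{ij}.
$$
Reversing the subsequences shows that $F_B(w^{-1})=F_{B^{\mathsf T}}(w)$.

Fix a symmetric $B\in\M$. Call a function of the antisymmetric matrix $\xi$
\emph{admissible} if it is a finite, possibly empty, sum
$\sum f_\lambda e^{\lambda(\xi)}$, where the $\lambda$ are linear forms and each
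$f_\lambda\ge1$. Sums and products of admissible functions are admissible.

\begin{lemma}\label{positive}
For the matrix $B^\xi$, each $M_{ij}$ is an admissible function of $\xi$.
\end{lemma}

The proof is the classical reduction to dihedral groups
\cite[\S5.4]{humphreys}, keeping track of the monomials. Related positivity
statements appear in \cite{casselman,donnelly}.

\begin{proof}
Let $W$ act on the space with basis $(\varepsilon_j)_{j\in S}$ by
$s_i\varepsilon_j=\varepsilon_j-a_{ij}\varepsilon_i$, where $(a_{ij})=2I-B^\xi$.
This is the dual of the simplicial realization of $B^{-\xi}$. The $j$-th column
of $M$ is the sum of the vectors $s_{i_1}\cdots s_{i_{q-1}}\varepsilon_j$ over
the $q$ with $i_q=j$. So it suffices to show that $w\varepsilon_j$ has admissible
coordinates whenever $\ell(ws_j)>\ell(w)$.

We use induction on $\ell(w)$, the case $w=1$ being clear. Choose $i$ with
$\ell(ws_i)<\ell(w)$. Write $w=w'u$, where $u\in\langle s_i,s_j\rangle$ and $w'$
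is the shortest element of $w\langle s_i,s_j\rangle$. The induction hypothesis
applies to $w'\varepsilon_i$ and $w'\varepsilon_j$. Also $\ell(us_j)>\ell(u)$, so
$k=\ell(u)<m_{ij}$. In the basis $\varepsilon_j$, $e^{\xi_{ij}}\varepsilon_i$,
the coordinates of $u\varepsilon_j$ are $q_k$ and $q_{k+1}$ in some order, where
$$
q_0=0,\qquad q_1=1,\qquad q_{k+1}=b_{ij}q_k-q_{k-1}.
$$
If $m=m_{ij}$ is finite, then $q_k=\sin(k\pi/m)/\sin(\pi/m)$. Otherwise
$b_{ij}\ge2$ and the sequence increases. In both cases each of the two
coordinates is $0$ or at least $1$. Applying $w'$ completes the induction.
\end{proof}

In particular $M_{ij}\ge0$ for every matrix in $\M$. For $B\in\M$, put
$$
H_B(w)=\tfrac12\log\big(F_B(w)F_B(w^{-1})\big).
$$

\begin{lemma}\label{distance}
In every realization of $B\in\M$, the Tits set $\Omega$ is properly convex. For
each $x\in\Omega$, the difference $d_\Omega(x,wx)-H_B(w)$ is bounded on $W$.
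\end{lemma}

\begin{proof}
Let $r>2$ be the spectral radius of $B$ and $(\mu_i)$ a positive left
eigenvector. The form $\varphi=\sum\mu_i\alpha_i$ satisfies
$\varphi(v_i)=-(r-2)\mu_i$. By (\ref{expand}),
$$
\varphi(wy)=\varphi(y)+(r-2)\sum_{i,j}\mu_iM_{ij}\alpha_j(y).
$$
This is nonnegative for $y\in\Delta$. Therefore $\varphi$ and the forms
$\varphi\circ s_i=\varphi+(r-2)\mu_i\alpha_i$ are nonnegative on $\mathcal C$.
They span $V^*$, so $\Omega$ is properly convex.

Taking $y$ in the interior of $\Delta$ bounds $F_B(w)$ by a constant times
$\|w\|$. The reverse bound follows directly from (\ref{expand}). Now apply
(\ref{birkhoff}).
\end{proof}

Consequently the entropy depends only on $B$:
\begin{equation}\label{entropy}
\delta(B)=\varlimsup_{R\to\infty}\frac1R\log\#\{w\in W\mid H_B(w)\le R\}.
\end{equation}
For $w\in W_U$, the number $H_B(w)$ involves only $B_U$. Thus
$\delta(B_U)\le\delta(B)$ for every large $U\subset S$. Tholozan \cite{tholozan}
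proved that the volume entropy of any Hilbert geometry of dimension $n$ is at
most $n-1$, and this bounds the entropy of any discrete group of automorphisms.
The simplicial realization then gives
\begin{equation}\label{apriori}
\delta(B)\le N-2.
\end{equation}

The next proof uses the log-convexity of positive sums of exponentials. This
device goes back to Kingman \cite{kingman}, and Gupta \cite{gupta} has applied it
to lengths of Hitchin representations.

\begin{proof}[Proof of Proposition \ref{monotone}]
Fix $w$, and write $F(\xi)=F_{B^\xi}(w)=\sum f_\lambda e^{\lambda(\xi)}$. The
transpose of $B^\xi$ is $B^{-\xi}$, so
$$
H(\xi):=H_{B^\xi}(w)=\tfrac12\log F(\xi)+\tfrac12\log F(-\xi)
$$
is even and convex. Hence $H(\theta\xi)\le H(\xi)$ for $0\le\theta\le1$. Since
$f_\lambda\ge1$, we also have
$$
F(\theta\xi)\ \ge\ \sum\big(f_\lambda e^{\lambda(\xi)}\big)^\theta\ \ge\ F(\xi)^\theta,
$$
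so that $H(\theta\xi)\ge\theta H(\xi)$. By (\ref{entropy}),
$$
\theta\,\delta(B^{\theta\xi})\le\delta(B^\xi)\le\delta(B^{\theta\xi}).
$$
Replacing $\xi$ by $\tau\xi$ gives the proposition.
\end{proof}

\section{Metric geometry of Tits sets}\label{metric}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $d_0\le D_J\,d^{(1)}$ on vertices, Lemma \ref{main} gives
$$
\tfrac{n+1}2|\tau|\,d^{(1)}(p,wp)-C_\tau\le d_\tau(p,wp)
\le\big(\tfrac{n+1}2|\tau|+D_J\big)d^{(1)}(p,wp)+C_\tau.
$$
The two bounds on $\delta_\tau$ follow by counting.

By Proposition \ref{monotone}, $\delta_\tau$ is even and nonincreasing on
$[0,\infty)$. It is not constant, so strict monotonicity follows once we know
that it is real analytic. We use the following result
\cite[Theorem 1.3 and \S8]{bcls}. In an analytic family of projective Anosov
representations of a hyperbolic group, the growth rate of conjugacy classes,
counted by the logarithm of the spectral radius, varies analytically.

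Let $\Gamma\subset W$ be a torsion-free orientation-preserving subgroup of finite
index. By \cite{benoist}, $\Omega_\tau$ is strictly convex, the geodesic flow of
$\Omega_\tau/\Gamma$ is Anosov, and the representation of $\Gamma$ on $V$ is
projective Anosov. So is the representation on $V\otimes V^*$, where the
logarithm of the spectral radius is twice the Hilbert translation length. Hence
the growth rate of closed geodesics is analytic in $\tau$. This rate is the
topological entropy of the flow, which equals $\delta_\tau$ by \cite{crampon}.
\end{proof}

We return to an arbitrary connected large diagram. In the rest of this section,
$c$ and $C$ denote positive constants which depend only on $J$ and may change
from line to line. We first interpret $L_T$ geometrically.

\begin{lemma}\label{affine}
For each connected affine $T\subset S$ there is $\gamma_T\in W_T$, independent of
$B$, with the following properties.

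(1) In every realization, $\gamma_T$ and $\gamma_T^{-1}$ have spectral radius
$e^{|T|L_T}$.

(2) If $i\notin T$ is joined to $T$, then $\gamma_T^m$ and $s_i\gamma_T^ms_i$
freely generate a free group for all large $m$.
\end{lemma}

\begin{proof}
View $W_T$ as an affine Weyl group with extending node $0$. Let
$s'\in W_{T\setminus\{0\}}$ be the reflection in the highest root, and put
$\gamma_T=s_0s'$.

(1) Write $s'=1-v'\otimes\alpha'$. If
$\alpha_0(v')\alpha'(v_0)=2+2\cosh\lambda$, then the eigenvalues of $\gamma_T$
are $e^{\lambda}$, $e^{-\lambda}$ and $1$. There are three cases.

If $T$ is a tree with finite weights, then $L_T=0$. The product equals $4$, as it
does in the standard geometric representation.

If $T=\widetilde A_1$, the product is $b_{01}b_{10}=2+2\cosh 2L_T$.

If $T=\widetilde A_k$ with $k\ge2$, then $B_T$ is diagonally conjugate to the
cyclic matrix with entries $e^{L_T}$ in one direction and $e^{-L_T}$ in the
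other. After a further conjugation, all its nonzero entries equal $1$ except for
$b_{k0}=b_{0k}^{-1}=e^{\pm|T|L_T}$. Then $v'=v_1+\dots+v_k$ and
$\alpha'=\alpha_1+\dots+\alpha_k$. The product is
$(1+b_{0k})(1+b_{k0})=2+2\cosh(|T|L_T)$.

(2) We work in the standard geometric representation of $W$. Let
$\beta_0,\beta',\beta_i$ be the positive unit roots of $s_0,s',s_i$. The vector
$\eta=\beta_0+\beta'$ is isotropic and orthogonal to $\beta_0$, and it has a
positive coefficient at every node of $T$. Thus $(\eta,\beta_i)<0$, and the three
roots span a space of signature $(2,1)$. On the associated hyperbolic plane,
$\gamma_T$ is parabolic with fixed point $[\eta]$, and $s_i$ moves this point.
The ping-pong lemma applies.
\end{proof}

\begin{lemma}\label{displacement}
Let $T$ be connected and not spherical. Suppose that some $y\in\Omega$ satisfies
$d_\Omega(y,s_iy)\le\lambda$ for all $i\in T$. Then $L_T\le\lambda+\log(2N+2)$.
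If $T$ is affine, then also $L_T\le C\lambda$.
\end{lemma}

\begin{proof}
By (\ref{birkhoff}), $\|s_i\|_y\le e^\lambda$ for $i\in T$. The operator
$\sum_{i\in T}(1-s_i)=\sum_{i\in T}v_i\otimes\alpha_i$ has the same nonzero
eigenvalues as $2I-B_T$. Hence $2\cosh L_T-2\le N(1+e^\lambda)$, which gives the
first bound. If $T$ is affine, then (\ref{birkhoff}) and Lemma \ref{affine} give
$|T|L_T\le d_\Omega(y,\gamma_Ty)\le\ell(\gamma_T)\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}, upper bound]
Write $\Phi=\Phi(B)$. By (\ref{apriori}) we may assume that
$\Phi\le1/(2\log(2N+2))<1$. Then, for all pairs $T\subset U$ in the definition of
$\Phi$,
\begin{equation}\label{small}
L_T>0,\qquad 1<\log(2+L_U/L_T)\le\Phi L_U.
\end{equation}
In particular $L_U\ge2\log(2N+2)$ for every large $U$. Lemma \ref{displacement}
therefore gives $L_T\le C\lambda$ for large $T$ as well as for affine $T$.

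Fix $x$ in the interior of $P$, and let $w\in W$ satisfy $d_\Omega(x,wx)<R$. Join
$x$ to a point of the interior of $wP$ by a segment of length at most $R$ which
avoids all faces of codimension $2$. The walls it crosses give an expression
$w=s_{i_1}\cdots s_{i_k}$, together with crossing times
$0\le t_1\le\dots\le t_k\le R$ measured by arc length.

The folding map $\Omega\to P\cap\Omega$ is isometric on each tile, hence
$1$-Lipschitz. It sends the $q$-th crossing point to a fixed point of $s_{i_q}$.
So if every node of $T$ occurs during a time interval of length $\lambda$, some
point is moved by at most $2\lambda$ by each $s_i$, $i\in T$. We can thus fix
$c_0\in(0,1]$, depending only on $J$, such that the following holds.
\begin{itemize}
\item[($*$)] For every connected nonspherical $T$, in any time interval of length
at most $c_0L_T$, some node of $T$ does not occur.
\end{itemize}

For $T\subset S$, let $\nu_T(R)$ be the number of elements of $W_T$ represented
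by a word in the nodes of $T$ which admits nondecreasing times in $[0,R]$
satisfying ($*$). These words need not be reduced. We have shown that
$$
\#\{w\mid d_\Omega(x,wx)<R\}\le\nu_S(R).
$$
Condition ($*$) is preserved when letters are deleted. Hence
$\nu_T(kR)\le\nu_T(R)^k$ for positive integers $k$, and $\nu_T$ is at most the
product of the $\nu_{T'}$ over the components $T'$ of $T$.

If $T$ is spherical, then $\nu_T\le C$. If $T$ is connected and affine, cut
$[0,R]$ into intervals of length at most $c_0L_T$. By ($*$), the letters in each
interval multiply to an element of a finite standard subgroup. The whole word
therefore represents an element of length at most $C(1+R/L_T)$. Since $W_T$ has
polynomial growth,
\begin{equation}\label{poly}
\log\nu_T(R)\le C\log(2+R/L_T).
\end{equation}

We now prove, by induction on $|U|$, that every large $U$ satisfies
\begin{equation}\label{induction}
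\log\nu_U(R)\le C\Phi\cdot(R+L_U)\qquad\text{for all }R\ge0.
\end{equation}
Put $R_0=c_0L_U$. By ($*$), $\nu_U(R_0)\le\sum_{U'\subsetneq U}\nu_{U'}(R_0)$.
Every component $T$ of such a $U'$ satisfies $\log\nu_T(R_0)\le C\Phi L_U$.
Indeed, for spherical or affine $T$ this follows from (\ref{small}) and
(\ref{poly}), and for large $T$ from the induction hypothesis and $L_T\le L_U$.
Since $\Phi L_U>1$, we obtain $\log\nu_U(R_0)\le C\Phi L_U$. Then
$\log\nu_U(R)\le(1+R/R_0)\,C\Phi L_U$, which is (\ref{induction}).

Taking $U=S$ and letting $R\to\infty$ gives $\delta(B)\le C\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}, lower bound]
Let $U$ be large and write $L=L_U\ge c$. Conjugate $B_U$ so that its row sums
equal $2\cosh L$, and take its simplicial realization with the Euclidean norm.
Each generator then has norm at most $e^{CL}$. The group $W_U$ has exponential
growth \cite{harpe}, so
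\begin{equation}\label{crude}
\delta(B)\ge\delta(B_U)\ge c/L_U.
\end{equation}

Let $T\subset U$ be connected and not spherical. If $T$ is large, apply
(\ref{crude}) to $T$. This suffices, because
\begin{equation}\label{simple}
\frac{\log(2+L_U/L_T)}{L_U}\le\frac2{L_T}.
\end{equation}

If $T$ is affine, some node of $U\setminus T$ is joined to $T$. Lemma
\ref{affine} provides free generators $\gamma,\gamma'\in W_U$, independent of
$B$. They and their inverses have norm at most $e^{CL}$, and $\gamma^{\pm1}$ has
spectral radius at most $e^{CL_T}$. In a suitable unitary basis, $\gamma^{\pm1}$
is the sum of a diagonal matrix and a strictly upper triangular one. When its
$k$-th power is expanded, the terms with $N$ or more strictly triangular factors
vanish. Hence
$$
\|\gamma^{\pm k}\|\le N\big(2k\|\gamma^{\pm1}\|\big)^Ne^{CkL_T}\qquad(k\ge1).
$$
Let $K=\lceil\min(e^L,\,2+L/L_T)\rceil$. For $1\le k\le K$ we have
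$\log k\le CL$ and $kL_T\le4L$, so $\|\gamma^{\pm k}\|\le e^{CL}$. The $K^p$
elements
$$
\gamma^{k_1}\gamma'\gamma^{k_2}\gamma'\cdots\gamma^{k_p}\gamma',\qquad1\le k_j\le K,
$$
are distinct, and they and their inverses have norm at most $e^{CLp}$. Therefore
$$
\delta(B)\ge\delta(B_U)\ge\frac{\log K}{CL}
\ge\frac1C\min\Big\{1,\frac{\log(2+L/L_T)}{L}\Big\}.
$$
Taking the maximum over all pairs $T\subset U$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{criterion}]
The condition in (1) is equivalent to $\Phi\to0$.

For (2), let $T$ be a nonspherical tree with finite weights. Then $L_T$ is
constant on $\M$. If $T$ is affine, the pair $T\subset S$ gives $\Phi=1$. If $T$
is large, the pair $T\subset T$ bounds $\Phi$ below.

Suppose that there is no such tree. Choose an antisymmetric $\xi$ whose entries
above the diagonal are rationally independent. For $t\ge2$, put $b_{ij}=t$ if
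$m_{ij}=\infty$, and $b_{ij}=2\cos(\pi/m_{ij})\,t^{\xi_{ij}}$ for the other pairs
$i\ne j$. A connected nonspherical $T$ contains an edge of weight $\infty$ or a
cycle of edges of finite weight. In both cases some cyclic product of entries of
$B_T$ tends to infinity with $t$, so $L_T\to\infty$. By (\ref{simple}),
$\Phi\to0$.
\end{proof}

\section{Proof of Lemma \ref{main}}\label{proof}

Let $J$ be a circular Lann\'er diagram, so that $S=\Z/N$ with $N=n+1$. Let $p_k$
be the vertex of the simplex opposite to the $k$-th face. Its translates are the
vertices of \emph{type} $k$. Its stabilizer $W_k=W_{S\setminus\{k\}}$ is finite
and has a linear diagram.

By Lemma \ref{positive}, $F_{B_\tau}(w)$ is a Laurent polynomial $f_w(z)$ in
$z=e^\tau$ whose nonzero coefficients are at least $1$. Our aim is to compute
$\deg f_w+\deg f_{w^{-1}}$ up to a bounded error. We do so by reading a shortest
edge path from leading terms. The construction is modelled on greedy normal forms
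\cite{deligne}; see \cite{haettel} for related order structures on complexes with
cyclically ordered types.

\subsection*{Unrolling the diagram}
Let $E$ be the vector space with basis $(e_j)_{j\in\Z}$, and write $u_j$ for the
coordinates of $u\in E$. Put $\tilde v_j=2e_j-c_{j-1}e_{j-1}-c_je_{j+1}$ and
$$
s_iu=u-\sum_{j\equiv i}u_j\tilde v_j,
$$
all congruences being modulo $N$. Let $\pi_\tau:E\to\R^S$ send $e_j$ to $z^j$
times the basis vector of index $j$ modulo $N$. This map intertwines the $s_i$
with the reflections of the simplicial realization of $B_\tau$. The maps
$\pi_\tau$ separate the vectors of $E$, so we obtain an action of $W$ on $E$. It
commutes with the shift $\sigma e_j=e_{j-N}$.

In (\ref{expand}), every exponent of $z$ in $M_{ij}$ is congruent to $i-j$. Hence
$$
we_j=e_j-\sum_m\mu_m\tilde v_m,
$$
where $\mu_m\ge0$ is the coefficient of $z^{m-j}$ in $M_{mj}$. For $u\ne0$, let
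$\tp(u)$ be the largest index of a nonzero coordinate of $u$. The formula shows
that
\begin{equation}\label{top}
\tp(we_j)=\max\big(\{j\}\cup\{m+1\mid\mu_m>0\}\big),
\end{equation}
and that \emph{the top coordinate of $we_j$ is positive}. In particular,
\begin{equation}\label{kappa}
\kappa(w):=\max_j\big(\tp(we_j)-j\big)\quad\text{satisfies}\quad|\kappa(w)-\deg f_w|\le1.
\end{equation}

Call $x=we_k$ a \emph{lift} of the vertex $wp_k$, of \emph{height} $k$. The group
$W_k$ fixes $e_k$ and preserves $E_k=\operatorname{span}(e_j\mid j\le k)$. Thus
the lifts of a vertex form one $\sigma$-orbit, the height is well defined, and we
may set
$$
E_x=wE_k,\qquad Q_x=E_x/\sigma E_x.
$$
Write $x\to y$ if $(x,y)=(we_k,we_l)$ for some $w$, with $k-N<l<k$. An edge path
lifts uniquely to a path of arrows once its starting point has been lifted. If
$x\to y$, then $y\to\sigma x$ and $\sigma E_x\subset E_y\subset E_x$.

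\subsection*{The polytope at a vertex}
The space $Q_{e_k}$ has basis $e_{k-N+1},\dots,e_k$. It is the sum of the fixed
line $\R e_k$ and the standard reflection representation of $W_k$, which is
spanned by the $\tilde v_j$ with $k-N<j<k$. On the second summand, the coordinate
$u_k$ is a negative multiple of the fundamental weight of the end node $k-1$. By
Wythoff's construction \cite{coxeter},
$$
K_{e_k}=\{u\in Q_{e_k}\mid(gu)_k\ge0\ \text{ for all }g\in W_k\}
$$
is the cone over a regular $n$-polytope $\Pi_k$ with symmetry group $W_k$. The
basis spans the cone over one simplex of its barycentric subdivision. The
corresponding flag of faces is cut out by the subspaces $E_l/\sigma E_k$, and
$e_l$ points to the center of the face cut out by $E_l/\sigma E_k$. We say that
this face and its $W_k$-translates have type $l$. The types $k+1,\dots,k+n$ thus
correspond to the dimensions $0,\dots,n-1$.

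Translating by $W$, we obtain a cone $K_x\subset Q_x$ for every lift $x$. Its
proper nonzero faces are in bijection with the arrows $x\to y$, through
$$
K_x(y)=K_x\cap(E_y/\sigma E_x).
$$
The class of $y$ lies in the relative interior of $K_x(y)$.

Call $x\to y\to y'$ \emph{normal} if no facet of $K_y$ contains both
$K_y(\sigma x)$ and $K_y(y')$. A path is normal if all its consecutive triples
are. This depends only on the underlying edge path, and it is invariant under
reversal of that path.

\begin{lemma}\label{leading}
(1) Let $x$ and $u$ be lifts with $u\in E_x$. Then the height of $u$ is at most
that of $x$, and the class of $u$ lies in $K_x$. This class is interior to $K_x$
only if $u=x$.

(2) Let $x\to y\to y'$, and let $u\in E_y$ have its class in the relative
interior of $K_y(y')$. Then its class in $Q_x$ lies in the relative interior of
$K_x(y)$ if and only if $x\to y\to y'$ is normal.
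\end{lemma}

\begin{proof}
(1) We may assume that $x=e_k$. Write $u=we_j$. By (\ref{top}),
$j\le\tp(u)\le k$. For $g\in W_k$, the vector $gu$ lies in $E_k$ and has positive
top coordinate, so $(gu)_k\ge0$.

Suppose that the class of $u$ is interior. After translating $u$ by $W_k$, we may
assume that $w$ is shortest in $W_kw$, and we still have $u_k>0$. If $w\ne1$,
then $\ell(s_kw)<\ell(w)$. The Tits--Vinberg theorem gives
$$
\sum_{m\equiv k}u_mz^m=\alpha_k(\pi_\tau u)\le0\qquad\text{for all }z>0.
$$
This fails for large $z$. So $w=1$, and $u_k>0$ forces $j=k$.

(2) We may assume that $x=e_k$ and $y=e_l$. Let $G$ be generated by the $s_j$
with $k-N<j<l$. Consider the forms $u\mapsto(gu)_l$ on $E_l$, for $g\in G$. They
vanish on $\sigma E_k$. They define the facets of $K_x(y)$, because $G$ acts
transitively on these facets.

They also define exactly the facets of $K_y$ which contain $K_y(\sigma x)$.
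Indeed, the stabilizer of this face in $W_l$ is
$G\times\langle s_j\mid l<j<k\rangle$. It is transitive on the facets containing
the face, and its second factor fixes the form $u_l$ on $E_l$.

Each of the two conditions in the statement therefore says that all these forms
are positive at $u$.
\end{proof}

\begin{lemma}\label{normal}
Any two vertices are joined by a unique normal path, and it is a shortest edge
path. If it has length $d$ and lifts to $x\to\dots\to u$, then
\begin{equation}\label{levels}
u\in E_x\setminus\sigma E_x,\qquad\sigma^dx\in E_u\setminus\sigma E_u.
\end{equation}
\end{lemma}

\begin{proof}
Consider a path $x=x_0\to\dots\to x_d=u$. By Lemma \ref{leading}(2) and
descending induction on $i$, it is normal if and only if
\begin{itemize}
\item[($**$)] for each $i<d$, the class of $u$ in $Q_{x_i}$ lies in the relative
interior of $K_{x_i}(x_{i+1})$.
\end{itemize}
In particular, the endpoint of a normal path lies in $E_x\setminus\sigma E_x$.

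Every vertex has exactly one lift $u$ in $E_x\setminus\sigma E_x$. We show that
exactly one path from $x$ to $u$ satisfies ($**$). Suppose that $x_i\ne u$ has
been constructed, with $u\in E_{x_i}\setminus\sigma E_{x_i}$. By Lemma
\ref{leading}(1), the class of $u$ is a nonzero boundary point of $K_{x_i}$. So
($**$) determines $x_{i+1}$, and again
$u\in E_{x_{i+1}}\setminus\sigma E_{x_{i+1}}$. The heights of the $x_i$ decrease
strictly and are bounded below by that of $u$. Hence the construction reaches
$u$.

The reversed path $u\to\sigma x_{d-1}\to\dots\to\sigma^dx_0$ is also normal. This
gives the second half of (\ref{levels}).

Finally, an edge path of length $d'$ with the same endpoints lifts to a path from
$x$ to some $\sigma^au$. Then $\sigma^{d'}E_x\subset\sigma^aE_u\subset E_x$. By
(\ref{levels}), the second inclusion gives $a\ge0$ and the first gives
$d'-a\ge d$. Hence $d'\ge d$.
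\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
We may assume that $p=p_0$. Put $d=d^{(1)}(p,wp)$. The normal path from $p$ to
$wp$ lifts to a path from $e_0$ to $u=\sigma^awe_0$, where $a$ is determined by
$u\in E_0\setminus\sigma E_0$. Thus $\tp(we_0)>(a-1)N$. Also $E_u\subset E_0$, so
$\tp(we_j)\le aN$ for $-N<j\le0$. It follows that $|\kappa(w)-aN|<N$.

By (\ref{levels}), $\sigma^{d-a}w^{-1}e_0\in E_0\setminus\sigma E_0$. The same
argument applied to $w^{-1}$ gives $|\kappa(w^{-1})-(d-a)N|<N$. Together with
(\ref{kappa}), this yields
$$
|\deg f_w+\deg f_{w^{-1}}-Nd|\le2N+2.
$$
The nonzero coefficients of $f_w$ are at least $1$, so for $z\ge1$,
$$
z^{\deg f_w}\le f_w(z)\le z^{\deg f_w}f_w(1).
$$
Multiplying by the same inequalities for $w^{-1}$ and taking logarithms, we get
$$
-(N+1)|\tau|\ \le\ H_{B_\tau}(w)-\tfrac N2|\tau|\,d\ \le\ H_{B_0}(w)+(N+1)|\tau|
$$
for $\tau\ge0$. As $H_{B_\tau}(w)$ is even in $\tau$, this holds for all $\tau$.
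Lemma \ref{distance} completes the proof.
\end{proof}

\subsection*{The constant $h_J$}
Let $G_J$ be the matrix whose rows and columns are indexed by ordered pairs of
distinct nodes, defined as follows. Its entry in position $((i,j),(j,k))$ is the
number of faces of type $k$ of $\Pi_j$ which do not lie in a common facet with a
given face of type $i$. All other entries are $0$.

\begin{proposition}\label{growth}
The spectral radius of $G_J$ is $e^{h_J}$. For $n=2$, the number $2\cosh h_J$ is
the largest root of (\ref{cubic}).
\end{proposition}

\begin{proof}
By Lemma \ref{normal}, the vertices at distance $d$ from $p_i$ correspond to the
normal paths of length $d$ starting at $p_i$. Summed over $i$, their number is a
combination of all the entries of $G_J^{d-1}$, with positive coefficients
independent of $d$. This proves the first assertion.

For $n=2$, the polytope $\Pi_j$ is a polygon with $m_{j+1,j+2}$ sides. Put
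$k_j=m_{j+1,j+2}-2$ and $g=e^{h_J}$. Let $x_j$ and $y_j$ be the entries at
$(j-1,j)$ and $(j+1,j)$ of a nonnegative eigenvector for $g$. Then
$$
gx_j=k_jx_{j+1}+(k_j+1)y_{j-1},\qquad gy_j=(k_j-1)x_{j+1}+k_jy_{j-1}.
$$
Set $\omega_j=x_{j+1}+y_{j-1}$. Subtracting the two equations gives
$g(x_j-y_j)=\omega_j$. Adding the equations for $x_{j+1}$ and $y_{j-1}$ then
gives
$$
(g+g^{-1})\,\omega_j=k_{j+1}\omega_{j+1}+k_{j-1}\omega_{j-1}.
$$
The vector $\omega$ is nonnegative and nonzero, so $g+g^{-1}$ is the Perron
eigenvalue of this irreducible $3\times3$ system. Its characteristic polynomial
is (\ref{cubic}).
\end{proof}

\end{document}
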